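\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand{\RT}{\mathbf{RT}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\rt}{\rho\tau}
\newcommand{\rts}{\overline{\rho\tau}}
\newcommand{\rti}{\underline{\rho\tau}}
\newcommand{\eps}{\varepsilon}

\title{Ramsey--Tur\'an phase transitions below $\sqrt{n\log n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Hu and Simonovits proved that a $K_5$-free graph on $n$ vertices with independence number $o(\sqrt{n\log n})$ has $o(n^2)$ edges. It has been open whether the same holds for $K_6$. We show that it does not: there are $K_6$-free graphs with $(1/8-o(1))n^2$ edges and independence number $o(\sqrt n)$. Together with a theorem of Sudakov, our construction shows that the Ramsey--Tur\'an density of $K_6$ drops to zero at independence number $\sqrt n\exp(-(\log n)^{1/2+o(1)})$. We prove that every $K_{3q}$, $q\ge2$, has a phase transition there. We also determine the density of $K_s$ at independence number $o(\sqrt{n\log n})$ for every $s\ge4$ not divisible by $3$. For $s$ divisible by $3$ its exact value remains open.

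\medskip
Keywords: Ramsey, Tur\'an, independence number, Bollob\'as--Erd\H os graph
\end{abstract}

\section{Introduction}

{\bf Notation.} Graphs are simple, and $G_n$ stands for a graph with $n$ vertices. We write $e(G)$ for the number of edges, $\alpha(G)$ for the independence number, and $\alpha_p(G)$ for the largest size of a vertex set containing no $K_p$. Logarithms are natural, $[N]=\{1,\dots,N\}$, and $\omega=\omega(n)$ is any function tending to infinity.

\begin{definition}
$\RT(n,K_s,f(n))$ is the largest value of $e(G_n)$ over all $K_s$-free graphs $G_n$ with $\alpha(G_n)<f(n)$. The upper and lower limits of $\RT(n,K_s,f(n))/n^2$ are denoted by $\rts(K_s,f)$ and $\rti(K_s,f)$. When they agree, their value $\rt(K_s,f)$ is the \emph{Ramsey--Tur\'an density}. If $\rts(K_s,g)<\rti(K_s,f)$, then $K_s$ has a \emph{phase transition} from $f$ to $g$.
\end{definition}

When $o(g)$ appears in place of $f$, upper bounds refer to every $f=o(g)$ and lower bounds to some $f=o(g)$. Answering a question of Erd\H os and S\'os~\cite{ES}, Balogh, Hu and Simonovits~\cite{BHS} proved the following.

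\begin{theorem}\label{thm:K5}
$\RT(n,K_5,o(\sqrt{n\log n}))=o(n^2)$.
\end{theorem}

The function $\sqrt{n\log n}$ is optimal, as one sees by completely joining two triangle-free graphs of smallest independence number. If $\alpha(G_n)=o(\sqrt{n\log n})$, then every set of linear size contains a triangle, and this construction is no longer available.

The next clique, $K_6$, is the subject of Questions~7.3 and~7.4 of~\cite{BHS}, which ask for its density at $o(\sqrt{n\log n})$ and for the place where its density drops to zero. As Kim, Kim and Liu~\cite{KKL} point out, it was not known whether $\RT(n,K_6,o(\sqrt{n\log n}))=o(n^2)$. Our main result, Theorem~\ref{thm:main}, implies that
\[
\RT\left(n,K_6,\frac{\sqrt n}{(\log n)^C}\right)\ge\frac{n^2}{8}-o(n^2)\qquad\mbox{for every constant }C.
\]
It also locates the drop to zero, up to a factor of order $\sqrt{\log\log n}$ in the exponent. In the other direction, we extend Theorem~\ref{thm:K5} from $K_5$ to every $K_{3q+2}$.

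Section~\ref{sec:history} reviews earlier work and Section~\ref{sec:results} states the new results. Section~\ref{sec:tools} collects three lemmas, which are used in the proofs in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:open} describes what is left open.

\section{History}\label{sec:history}

\subsection{Ramsey Numbers}

Let $\R(p,m)$ be the Ramsey number, and let $\Q(p,n)$ be the least independence number of a $K_p$-free graph with $\lceil n\rceil$ vertices. Thus $\alpha(G)<\Q(p,m)$ implies $\alpha_p(G)<m$. The Erd\H os--Szekeres bound gives $\R(p,m)\le m^{p-1}$. By Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim},
\begin{equation}\label{eq:Q3}
\Q(3,n)=\Theta(\sqrt{n\log n}).
\end{equation}
Mattheus and Verstraete~\cite{MV} for $p=4$, and Brada\v c~\cite{Br} for every fixed $p$, proved that $\R(p,m)\ge m^{p-1}/(\log m)^{O(1)}$. Hence
\begin{equation}\label{eq:Qp}
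\Q(p,n)=n^{1/(p-1)+o(1)}.
\end{equation}

\subsection{History of Ramsey--Tur\'an Theory}

The basic construction goes back to Erd\H os and S\'os~\cite{ES}: take a balanced complete $q$-partite graph and fill each class with a $K_{p+1}$-free graph of least independence number. It shows that
\begin{equation}\label{eq:ES}
\rti(K_{pq+1},f)\ge\frac12\left(1-\frac1q\right)\qquad\mbox{whenever }f(n)>\Q(p+1,n).
\end{equation}
Bollob\'as and Erd\H os~\cite{BE76} used high-dimensional spheres to prove $\rti(K_4,o(n))\ge1/8$, and Erd\H os, Hajnal, S\'os and Szemer\'edi~\cite{EHSS} showed that $\rt(K_{2q},o(n))=\frac{3q-5}{6q-4}$. Fox, Loh and Zhao~\cite{FLZ} proved that the Bollob\'as--Erd\H os bound persists down to $n\exp(-o(\sqrt{\log n/\log\log n}))$.

For $K_6$ below $\sqrt{n\log n}$ only upper bounds were known. Erd\H os, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} and Sudakov~\cite{Sud} proved, respectively,
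\begin{equation}\label{eq:K6}
\rts\big(K_6,o(\sqrt{n\log n})\big)\le\frac16\qquad\mbox{and}\qquad
\rt\big(K_6,\sqrt n\,e^{-\omega\sqrt{\log n}}\big)=0.
\end{equation}
Balogh, Hu and Simonovits~\cite[Theorems 3.3 and 3.4]{BHS} generalized Sudakov's result and Theorem~\ref{thm:K5} as follows. (We omit a hypothesis on Ramsey numbers which now follows from~\eqref{eq:Qp}.)

\begin{theorem}\label{thm:BHS}
Let $p,q\ge2$ and $g_q(n)=n\exp(-\omega\cdot(\log n)^{1-1/q})$. Then

{\rm(a)} $\rts(K_{pq-1},\Q(p,g_{q-1}))\le\frac12\big(1-\frac1{q-1}\big)$ if $p\ge3$;

{\rm(b)} $\rts(K_{pq},\Q(p,g_q))\le\frac12\big(1-\frac1{q-1}\big)$.
\end{theorem}

They also determined the density of $K_{3q+1}$ at $o(\sqrt{n\log n})$. For $K_{3q+2}$ this density was known in two cases: $K_5$, and $K_8$, where Kim, Kim and Liu~\cite{KKL} proved it to be $1/4$. Balogh, Chen, McCourt and Murley~\cite{BCMM}, using weighted Tur\'an theorems of Balogh, Brada\v c and Lidick\'y~\cite{BBL}, improved several upper bounds for $9\le s\le13$. In particular they obtained the bound $3/10$ for $K_9$ at $o(\sqrt{n\log n})$. They conjectured that the bound $1/6$ in~\eqref{eq:K6} is sharp.

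\section{New Results}\label{sec:results}

Our main result is a construction. Its first case, $q=2$, concerns $K_6$ and has density $1/8$.

\begin{theorem}\label{thm:main}
For every $q\ge2$ and $\eps>0$ there is $c>0$ such that, for all large $n$, some $K_{3q}$-free graph $G_n$ satisfies
\[
e(G_n)\ge\left(\frac{3q-5}{6q-4}-\eps\right)n^2
\qquad\mbox{and}\qquad
\alpha(G_n)\le\sqrt n\,\exp\left(-c\sqrt{\frac{\log n}{\log\log n}}\right).
\]
\end{theorem}

Next we generalize Theorem~\ref{thm:K5}. For $s>p\ge3$ put
\[
\lambda_p(s)=\max\left\{\sum_{j=1}^m\frac{pr_j}{r_j+p-1}\ :\ \sum_{j=1}^m\big((p-1)r_j+1\big)<s\right\},
\]
where $m,r_1,\dots,r_m$ range over the positive integers.

\begin{theorem}\label{thm:upper}
Let $p\ge3$ and $\Q(p+1,n)<f(n)\le\Q(p,n/\omega)$.

{\rm(a)} For every $s>p$ we have $\rts(K_s,f)\le\frac12\big(1-1/\lambda_p(s)\big)$.

{\rm(b)} If $q\ge1$ and $1\le i\le(p+1)/2$, then $\rt(K_{pq+i},f)=\frac12(1-1/q)$.

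{\rm(c)} If $p=3$ and $q\ge2$, then $\rts(K_{3q},f)\le\frac{2q-3}{4q-2}$.
\end{theorem}

For $p=3$, part (b) replaces $g_{q-1}(n)$ in Theorem~\ref{thm:BHS}(a) by $n/\omega$ for every $q$. By~\eqref{eq:ES}, the function $\omega$ cannot be replaced by an arbitrary constant. We also improve the exponent $1-1/q$ in Theorem~\ref{thm:BHS}(b) to $1/2$.

\begin{theorem}\label{thm:half}
For $p,q\ge2$ and $\delta>0$ there is $C$ such that the following holds for large $n$. If
\[
e(G_n)\ge\left(1-\frac1{q-1}+\delta\right)\frac{n^2}{2}
\qquad\mbox{and}\qquad
\alpha_p(G_n)<ne^{-C\sqrt{\log n}},
\]
then $G_n$ contains $K_{pq}$. In particular,
$\rts\big(K_{pq},\Q(p,ne^{-\omega\sqrt{\log n}})\big)\le\frac12\big(1-\frac1{q-1}\big)$.
\end{theorem}

For every $q$, the exponent $1/2$ is best possible when $p=2$, by~\cite{FLZ}, and when $p=3$, by Theorem~\ref{thm:main}. (The summary in~\cite{BCMM} lists some small cases of the last inequality and attributes them to~\cite{BHS}. What is proved there is Theorem~\ref{thm:BHS}, with the exponent $1-1/q$.)

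\begin{corollary}\label{cor}
Let $\Q(4,n)<f(n)=o(\sqrt{n\log n})$.

{\rm(a)} For $q\ge1$ we have $\rt(K_{3q+1},f)=\rt(K_{3q+2},f)=\frac{q-1}{2q}$.

{\rm(b)} If $q\ge2$ and $f(n)\ge\sqrt n\exp(-o(\sqrt{\log n/\log\log n}))$, then
\[
\frac{3q-5}{6q-4}\le\rti(K_{3q},f)\le\rts(K_{3q},f)\le\frac{2q-3}{4q-2}.
\]

{\rm(c)} If $q\ge2$ and $f(n)\le\sqrt n\exp(-\omega\sqrt{\log n})$, then $\rt(K_{3q},f)=\frac{q-2}{2q-2}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:Q3}, $f(n)\le\Q(3,n/\omega')$ for some $\omega'\to\infty$. So (a) and (b) follow from Theorems~\ref{thm:main} and~\ref{thm:upper}. For (c), use~\eqref{eq:ES}, Theorem~\ref{thm:half} and the inequality $\alpha_3(G)<(\alpha(G)+1)^2$.
\end{proof}

Note that $\frac{q-2}{2q-2}<\frac{3q-5}{6q-4}$. Thus, in the range of Corollary~\ref{cor}, a clique $K_s$ with $s\ge4$ has a phase transition if and only if $3$ divides $s$. Table~\ref{tab} shows the first cases.

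\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c|c|c|c|c}
f(n)&K_5&K_6&K_7&K_8&K_9&K_{10}&K_{11}&K_{12}\\\hline
o(\sqrt{n\log n})\mbox{ or }\sqrt n&0&[\mathbf{\frac18},\frac16]&\frac14&\frac14&[\mathbf{\frac27},\frac3{10}]&\frac13&\mathbf{\frac13}&[\mathbf{\frac7{20}},\mathbf{\frac5{14}}]\\
\sqrt n\,e^{-\omega\sqrt{\log n}}&0&0&\frac14&\frac14&\frac14&\frac13&\frac13&\frac13
\end{array}
\]
\caption{Ramsey--Tur\'an densities, with $\omega\to\infty$ slowly. New bounds in the first row are bold.}\label{tab}
\end{table}

\section{Tools}\label{sec:tools}

The first lemma is a weighted form of the Bollob\'as--Erd\H os graph~\cite{BE76}, with estimates of the kind found by Fox, Loh and Zhao~\cite{FLZ}. We use two standard facts about the uniform probability measure on the unit sphere $S^{k-1}\subset\mathbb R^k$, $k\ge3$. The inner product of two independent random points has a symmetric density bounded by $\sqrt k$. If $Y$ has measure at least $1/2$, then the points at Euclidean distance at least $t$ from $Y$ have measure at most $2e^{-kt^2/2}$; see~\cite[Theorem 14.1.1]{Mat}.

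\begin{lemma}\label{lem:sphere}
Let $k\ge3$, $0<\eps\le1/4$ and $\mu=\eps/\sqrt k$. Call $u,v\in S^{k-1}$ \emph{opposite} if $|u+v|\le2\sqrt\mu$, and \emph{near} if $\langle u,v\rangle>\mu$. There are a set $P\subset S^{k-1}$ with $|P|\le(3/\mu)^k$ and a probability distribution $\nu$ on $P$ such that:

{\rm(a)} if $u,u'$ are opposite and $v,v'$ are opposite, then one of the pairs $uv,uv',u'v,u'v'$ is not near;

{\rm(b)} two independent $\nu$-random points are near with probability at least $1/2-3\eps$;

{\rm(c)} if $S\subseteq P$ contains no opposite pair, then $\nu(S)\le2e^{-\eps\sqrt k/8}$.
\end{lemma}

\begin{proof}
Part (a) holds because $\langle u+u',v+v'\rangle\le4\mu$. Let $P$ be a maximal set with pairwise distances at least $\mu$. Comparing volumes of balls gives $|P|\le(1+2/\mu)^k\le(3/\mu)^k$. Let $\pi(x)$ be the point of $P$ closest to $x$, with ties broken by a fixed order, so that $|\pi(x)-x|<\mu$. Let $\nu$ be the distribution of $\pi(x)$ for uniform $x$. If $\langle x,y\rangle>3\mu$, then $\pi(x)$ and $\pi(y)$ are near. This has probability at least $1/2-3\mu\sqrt k$, proving (b).

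For (c), assume $S\ne\emptyset$ and let $X=\pi^{-1}(S)$. All $x,x'\in X$ satisfy $|x+x'|\ge2\sqrt\mu-2\mu\ge\sqrt\mu$, so $X$ and $-X$ are at distance at least $\sqrt\mu$. By symmetry, the set $Y$ of points that are at least as far from $X$ as from $-X$ has measure at least $1/2$. Its distance from $X$ is at least $\sqrt\mu/2$. Hence $X$ has measure at most $2e^{-k\mu/8}$.
\end{proof}

The second lemma is the deletion method of Krivelevich~\cite{Kr}.

\begin{lemma}\label{lem:delete}
Let $X$ be a random subset of a finite set $\Omega$, with the elements chosen independently. Let $\mathcal F$ be a family of nonempty subsets of $\Omega$ of size at most $6$. Obtain $X'$ from $X$ by deleting the union of a maximal collection of disjoint members of $\mathcal F$ contained in $X$. Then $X'$ contains no member of $\mathcal F$.

Moreover, let $Z\subseteq\Omega$ and $m=\mathbb E|X\cap Z|>0$. If the expected number of members of $\mathcal F$ that lie in $X$ and meet $Z$ is at most $m/100$, then $\mathbb P(X'\cap Z=\emptyset)\le2e^{-m/12}$.
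\end{lemma}

\begin{proof}
The first assertion follows from maximality. By Chernoff's inequality, $|X\cap Z|<m/2$ has probability at most $e^{-m/8}$. If $|X\cap Z|\ge m/2$ and $X'\cap Z=\emptyset$, then $X$ contains $j=\lceil m/12\rceil$ disjoint members of $\mathcal F$ meeting $Z$. Disjoint members appear independently, so this has probability at most $(m/100)^j/j!\le(12e/100)^j\le e^{-j}$.
\end{proof}

The third lemma takes the place of the hypergraph dependent random choice used in~\cite{BHS}. Fix a graph $G_n$ and an integer $t\ge1$. An \emph{$(r,t)$-array} in a vertex set $W$ is a family $(v_{ij})_{i\in[r],j\in[t]}$ of vertices of $W$, not necessarily distinct, in which $v_{ij}$ and $v_{i'j'}$ are adjacent whenever $i\ne i'$. Let $\tau_r(W)$ be the number of these arrays divided by $n^{rt}$. In particular $\tau_0(W)=1$.

\begin{lemma}\label{lem:array}
Let $\beta>0$, and suppose that every set of at least $\beta n$ vertices of $G_n$ contains a $K_p$. If $\tau_r(W)\ge(2n^p)^r\beta^t$, then $W$ contains a $K_{pr}$.
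\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For an $(r-1,t)$-array $T$ in $W$, let $N(T)$ be the set of vertices of $W$ adjacent to all its entries. Then
\[
\sum_T|N(T)|^t=\tau_r(W)n^{rt}.
\]
The terms with $|N(T)|<\beta n$ contribute at most $\beta^tn^{rt}$, which is at most half of the sum. Hence $N(T)$ contains a $K_p$ for at least $\frac12\tau_r(W)n^{(r-1)t}$ arrays $T$. There are at most $n^p$ copies of $K_p$, so one copy $K$ serves at least an $n^{-p}$ fraction of these arrays. They all lie in the common neighborhood $W'$ of $K$ in $W$. Thus $\tau_{r-1}(W')\ge\tau_r(W)/(2n^p)$, and by induction $W'$ contains a $K_{p(r-1)}$. Adding $K$ gives a $K_{pr}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lower}

Our $K_6$-free graph has two sides. Each side starts as a blow-up of a triangle-free Ramsey graph. The vertices receive random labels on a sphere, and the sides are joined by the Bollob\'as--Erd\H os rule. The blow-up has large independent sets, but it has so few maximal ones that the labels are well spread on all of them. We can therefore destroy these sets by adding edges between vertices with opposite labels. This creates many triangles, but each contains an opposite pair, and that is enough to exclude $K_6$.

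The idea of overlaying graphs at random, after counting their independent sets, is due to Alon and R\"odl~\cite{AR}. Random overlays of blow-ups also underlie the bound on $\R(3,m)$ of Hefty, Horn, King and Pfender~\cite{HHKP}.

We first build a template that tells us where edges may be added.

\begin{lemma}\label{lem:template}
Let $N$ be large, $a=\lceil\sqrt N\log^2N\rceil$ and $b=\lceil N^{0.43}\rceil$. There is a graph $H_N$ on $[N]$, with each edge colored red or blue, such that:

{\rm(a)} $H_N$ contains no $K_4$ and no red triangle;

{\rm(b)} every set of $a$ vertices spans a red edge;

{\rm(c)} every two disjoint sets of $b$ vertices are joined by an edge.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of a red and a blue copy of each pair from $[N]$. Put red copies into $X$ with probability $p_R=1/(15\sqrt N)$ and blue copies with probability $p_B=N^{-0.42}$, all independently. Let $\mathcal F$ consist of the edge sets of all red triangles and of all arbitrarily colored copies of $K_4$. Given that a particular element is in $X$, the expected number of members of $\mathcal F$ in $X$ through it is at most
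\[
Np_R^2+N^2(p_R+p_B)^5\le\frac1{225}+32N^{-0.1}<\frac1{100}.
\]
So Lemma~\ref{lem:delete} applies to every nonempty $Z\subseteq\Omega$.

If $Z$ is the set of red pairs inside an $a$-set, then $m=p_R\binom a2\ge a(\log N)^2/31$, and there are at most $N^a$ such sets $Z$. If $Z$ is the set of blue pairs between two disjoint $b$-sets, then $m=p_Bb^2\ge bN^{0.01}$, and there are at most $N^{2b}$ such sets. By the union bound, some outcome $X'$ meets all of them. Let the edges of $H_N$ be the pairs with a copy in $X'$. Color an edge red if its red copy is in $X'$, and blue otherwise.
\end{proof}

We now treat $q=2$. We may assume $\eps\le1/4$. For large $n$, set
\[
k=\left\lfloor\frac{\log n}{100\log\log n}\right\rfloor,\qquad
L=\left\lfloor e^{\eps\sqrt k/8}\right\rfloor,\qquad
N=\left\lceil\frac n{2L}\right\rceil.
\]
Take $P,\nu$ from Lemma~\ref{lem:sphere} and $H_N,a,b$ from Lemma~\ref{lem:template}, and let $h=\lceil a\log N\rceil$. We have $L=n^{o(1)}$, $h=n^{1/2-o(1)}$ and $|P|\le(3\sqrt k/\eps)^k\le(\log n)^k\le n^{0.01}$. Therefore
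\begin{equation}\label{eq:small}
2bL|P|\le n^{0.44+o(1)}\le h.
\end{equation}

\begin{construction}\label{con}
Let $V_1,V_2$ be disjoint copies of $[N]\times[L]$. Call $v$ the \emph{base} of the vertex $(v,j)$. Give each vertex of $V_1\cup V_2$ an independent $\nu$-random \emph{label} in $P$. In the graph $G$ on $V_1\cup V_2$,
\begin{itemize}
\item two vertices on the same side are adjacent if their bases form a red edge of $H_N$, or if their bases form a blue edge and their labels are opposite;
\item two vertices on different sides are adjacent if their labels are near.
\end{itemize}
\end{construction}

\begin{claim}\label{cl:free}
For every labeling, $G$ is $K_6$-free.
\end{claim}

\begin{proof}
The bases of a clique in one side are distinct and form a clique of $H_N$. So neither side contains a $K_4$, and a $K_6$ would consist of a triangle in each side. As $H_N$ has no red triangle, each of these two triangles has two vertices with opposite labels. By Lemma~\ref{lem:sphere}(a), one of the four edges between these two pairs is missing.
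\end{proof}

Call the labeling \emph{good} if the following holds for each side $V_i$, each $J\subseteq[N]$ of size $a$, and each $S\subseteq P$ without an opposite pair: fewer than $h$ vertices of $V_i$ have base in $J$ and label in $S$.

\begin{claim}\label{cl:good}
Some good labeling gives $e(G)\ge(1/2-3\eps-o(1))(NL)^2$.
\end{claim}

\begin{proof}
Fix $i,J,S$. By Lemma~\ref{lem:sphere}(c), $\nu(S)\le2/L$. So the condition fails with probability at most
\[
\binom{aL}{h}\left(\frac2L\right)^h\le\left(\frac{2ea}{h}\right)^h\le\left(\frac{2e}{\log N}\right)^h.
\]
There are at most $2N^a2^{|P|}\le2e^{2h}$ choices of $i,J,S$. Hence the labeling is good with probability $1-o(1)$. The number of edges between the sides never exceeds $(NL)^2$, and by Lemma~\ref{lem:sphere}(b) its expectation is at least $(1/2-3\eps)(NL)^2$. The claim follows.
\end{proof}

\begin{claim}\label{cl:alpha}
For a good labeling, $\alpha(G)\le4h$.
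\end{claim}

\begin{proof}
It suffices to show that an independent set $I$ contained in one side has at most $2h$ vertices. The bases of $I$ span no red edge, so there are fewer than $a$ of them. For $u\in P$, let $J_u$ be the set of bases of the vertices of $I$ with label $u$, and let
\[
S=\{u\in P:|J_u|\ge2b\}.
\]
Suppose that $u,u'\in S$ are opposite. Choose disjoint $b$-subsets of $J_u$ and $J_{u'}$. By Lemma~\ref{lem:template}(c), an edge of $H_N$ joins them. Whatever its color, the corresponding vertices of $I$ with labels $u$ and $u'$ are adjacent in $G$, a contradiction.

So $S$ has no opposite pair. Since the labeling is good, fewer than $h$ vertices of $I$ have their label in $S$. Every other label occurs at most $2bL$ times in $I$. By~\eqref{eq:small}, $|I|\le h+2bL|P|\le2h$.
\end{proof}

Fix the labeling from Claim~\ref{cl:good} and delete $2NL-n<2L$ vertices. For large $n$ the remaining graph is $K_6$-free, has at least $(1/8-\eps)n^2$ edges, and has independence number at most
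\[
4h=O\left(\sqrt{n/L}\,\log^3n\right)\le\sqrt n\,\exp\left(-\frac{\eps}{200}\sqrt{\frac{\log n}{\log\log n}}\right).
\]
This proves the case $q=2$.

For $q\ge3$ we add further classes, as in~\cite{EHSS}. Let $n_1=\lfloor3n/(3q-2)\rfloor$ and $n_0=n-(q-2)n_1=4n/(3q-2)+O(1)$. Take the graph just constructed on $n_0$ vertices and $q-2$ copies of $H_{n_1}$, and join these $q-1$ graphs completely to one another. Every clique has at most $5+3(q-2)=3q-1$ vertices. Every independent set lies in one of the $q-1$ graphs, and $\alpha(H_{n_1})=O(n^{0.43})$ by Lemma~\ref{lem:template}(c). So the required bound on $\alpha$ holds with $c=\eps/300$. For large $n$ the number of edges is at least
\[
\left(2+12(q-2)+9\binom{q-2}2\right)\frac{n^2}{(3q-2)^2}-\eps n^2
=\left(\frac{3q-5}{6q-4}-\eps\right)n^2.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:half}}\label{sec:upper}

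Both proofs find many arrays and then apply Lemma~\ref{lem:array}. The first one uses a weighted cluster graph, following~\cite{EHSS,KKL,BCMM}. Special cases of Claim~\ref{cl:embed} appear in~\cite{KKL,BCMM}.

\medskip\noindent{\sc Proof of Theorem~\ref{thm:upper}.}
Let $n$ be large, and let $G_n$ be $K_s$-free with $\alpha(G_n)<f(n)$. By~\eqref{eq:Qp},
\[
\R(p-1,\alpha(G_n)+1)\le\Q(p,n)^{p-2}\le n^{1-1/p}.
\]
Thus every set of at least $n^{1-1/p}$ vertices contains a $K_{p-1}$. Also, every set of at least $n/\omega$ vertices contains a $K_p$.

Fix a small $\gamma>0$ and put $t=2p^2s$, $\eta=\gamma^{s(t+1)}$ and $\eps=\eta/(2s)$. Szemer\'edi's Regularity Lemma~\cite{Sz} gives disjoint sets $V_1,\dots,V_k$ of a common size $n'$, covering all but $\eps n$ vertices, such that $1/\eps\le k\le M(\eps)$ and all but $\eps k^2$ pairs are $\eps$-regular. Let $d_{ij}$ be the density of $(V_i,V_j)$. In the cluster graph on $[k]$, join $i$ and $j$ if their pair is $\eps$-regular and $d_{ij}\ge2\gamma$. Call this edge \emph{heavy} if $d_{ij}\ge1-1/p+2\gamma$, and \emph{light} otherwise.

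\begin{claim}\label{cl:embed}
If an $r$-clique of the cluster graph contains $m\ge1$ vertices that are pairwise joined by heavy edges, then $(p-1)r+m<s$.
\end{claim}

\begin{proof}
We may assume $r\le s$, since otherwise we can pass to an $s$-clique and take $m=1$. Let the clique be $[r]$ and its heavy part be $[m]$. We maintain sets $U_i\subseteq V_i$ for $i\in[r]$, starting from $U_i=V_i$. Call $v\in U_i$ \emph{typical} if it has at least $(d_{ij}-\eps)|U_j|$ neighbors in $U_j$ for every $j\in[r]\setminus\{i\}$. As long as all the sets have size at least $\eta n'$, regularity gives at least $\eta n'-s\eps n'=\eta n'/2$ typical vertices in each.

First, for each $i>m$, choose $t$ typical vertices of $U_i$ one at a time, allowing repetitions. After each choice, restrict every $U_j$ with $j\ne i$ to the neighborhood of the chosen vertex. This keeps at least a $\gamma$ fraction of $U_j$.

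Next, for $i=1,\dots,m$ in turn, choose a $K_p$ among the typical vertices of $U_i$; this is possible since $\eta n'/2\ge n/\omega$. Restrict every $U_j$ with $i<j\le m$ to the common neighborhood of this $K_p$. Each of its vertices misses at most a $1/p-\gamma$ fraction of $U_j$, so again at least a $\gamma$ fraction is kept. There are at most $s(t+1)$ steps in all, so the sets do keep size at least $\eta n'$.

The first stage produces at least $(\eta n'/2)^{(r-m)t}$ different $(r-m,t)$-arrays. The second shows that each is completely joined to some $K_{pm}$. Hence the common neighborhood $W$ of some $K_{pm}$ satisfies
\[
\tau_{r-m}(W)\ge c\,n^{-pm}\ge(2n^{p-1})^{r-m}n^{-t/p},
\]
where $c>0$ does not depend on $n$. The last inequality holds for large $n$ because $t/p=2ps$ and $pm+(p-1)(r-m)\le ps$. Lemma~\ref{lem:array}, with $p-1$ in place of $p$ and $\beta=n^{-1/p}$, finds a $K_{(p-1)(r-m)}$ in $W$. So $G_n$ has a clique on $(p-1)r+m$ vertices, and this number must be less than $s$.
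\end{proof}

Let $w_{ij}$ be $1$ for heavy edges, $1-1/p$ for light edges, and $0$ otherwise. Every regular pair has $d_{ij}\le w_{ij}+2\gamma$, and at most $3\eps n^2\le\gamma n^2$ edges lie outside regular pairs. Therefore
\begin{equation}\label{eq:edges}
e(G_n)\le\left(\frac{\Lambda}{2}+2\gamma\right)n^2,
\qquad\mbox{where}\qquad
\Lambda=\max_x\ 2\sum_{i<j}w_{ij}x_ix_j
\end{equation}
and $x$ ranges over probability vectors on $[k]$. As in the Motzkin--Straus argument (see~\cite{BBL}), take a maximizer $x$ with smallest support $K$. Then $K$ is a clique, because the sum changes linearly when weight is moved between two nonadjacent vertices.

For $i\in K$, let $D_i$ consist of $i$ and its light neighbors in $K$. Writing $x(D)=\sum_{i\in D}x_i$, we have
\[
1-\Lambda=\frac{p-1}p\sum_{i\in K}x_i^2+\frac1p\sum_{i\in K}x_i\,x(D_i).
\]
Partition $K$ greedily. While the set $Y$ of remaining vertices is nonempty, pick $v\in Y$ minimizing $x(D_v\cap Y)$, and remove $D_v\cap Y$ as a new class. Let the classes be $C_1,\dots,C_m$, of sizes $r_1,\dots,r_m$. The $m$ picked vertices are pairwise joined by heavy edges, so $\sum_j((p-1)r_j+1)<s$ by Claim~\ref{cl:embed}. Also $x(D_i)\ge x(C_j)$ for all $i\in C_j$. Two applications of the Cauchy--Schwarz inequality now give
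\[
1-\Lambda\ge\sum_{j=1}^m\frac{r_j+p-1}{pr_j}\,x(C_j)^2
\ge\left(\sum_{j=1}^m\frac{pr_j}{r_j+p-1}\right)^{-1}\ge\frac1{\lambda_p(s)}.
\]
Since $\gamma$ was arbitrary, \eqref{eq:edges} proves (a).

For (b) and (c), let $r_1,\dots,r_m$ attain $\lambda_p(s)$ and put $r=\sum_jr_j$. The function $py/(y+p-1)$ is concave. So at positive integers $y$ it is at most $y-2(y-1)/(p+1)$, the linear function that agrees with it at $y=1$ and $y=2$. The constraint on the $r_j$ says that $r-m\ge pr-s+1$. Hence
\begin{equation}\label{eq:lambda}
\lambda_p(s)\le r-\frac{2(r-m)}{p+1}\le r-\frac2{p+1}\max\{0,\,pr-s+1\}.
\end{equation}
Let $s=pq+i$ with $1\le i\le(p+1)/2$. If $r>q$, then
\[
pr-s+1\ge p(r-q)-\frac{p-1}2\ge\frac{p+1}2(r-q).
\]
So \eqref{eq:lambda} gives $\lambda_p(s)\le q$ whatever the value of $r$, and (b) follows from (a) and~\eqref{eq:ES}. Finally let $p=3$ and $s=3q$. The right side of~\eqref{eq:lambda} is at most $q-1$ if $r<q$, and equals $(3q-r-1)/2\le q-1/2$ if $r\ge q$. Together with (a), this proves (c).\qed

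\medskip\noindent{\sc Proof of Theorem~\ref{thm:half}.}
We use the quantitative Erd\H os--Stone theorem of Bollob\'as and Erd\H os~\cite{BE73}: there is $c=c(q,\delta)>0$ such that, for large $M$, every graph with $M$ vertices and at least $\big(1-\frac1{q-1}+\frac\delta2\big)\binom M2$ edges contains a complete $q$-partite graph with classes of size $\lfloor c\log M\rfloor$.

Put $t=\lceil\sqrt{\log n}\rceil$ and $M=\lceil e^{t/c}\rceil$. Choose vertices $v_1,\dots,v_M$ of $G_n$ independently and uniformly, and join $i,j\in[M]$ if $v_iv_j$ is an edge. The expected edge density of this graph is at least $1-\frac1{q-1}+\delta$. So with probability at least $\delta/2$ its density is at least $1-\frac1{q-1}+\frac\delta2$, and then it contains a complete $q$-partite graph with classes of size $t$.

There are at most $M^{qt}$ positions for such a subgraph, and each occurs with probability exactly $\tau_q(V(G_n))$. Hence, for some $C_1=C_1(q,\delta)$,
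\[
\tau_q(V(G_n))\ge\frac\delta2M^{-qt}\ge e^{-C_1t^2}.
\]
Let $C=2C_1+2(p+1)q$ and $\beta=e^{-C\sqrt{\log n}}$. Since $n\le e^{t^2}$ and $\sqrt{\log n}\ge t/2$,
\[
(2n^p)^q\beta^t\le e^{(p+1)qt^2-Ct^2/2}=e^{-C_1t^2}.
\]
Lemma~\ref{lem:array} now finds a $K_{pq}$.\qed

\section{Open problems}\label{sec:open}

We have not determined the density of $K_6$ at $o(\sqrt{n\log n})$. It lies between $1/8$ and the value $1/6$ conjectured in~\cite{BCMM}. Construction~\ref{con} excludes $K_6$ by using only one edge of each triangle, and so it inherits the density $1/8$ of the $K_4$ problem.

\begin{question}
Is $\rts(K_6,o(\sqrt{n\log n}))>1/8$?
\end{question}

Parts (b) and (c) of Corollary~\ref{cor} leave the same gap as the results of~\cite{FLZ} and~\cite{Sud} leave for $K_4$.

\begin{question}
Is $\rti\big(K_6,\sqrt n\,e^{-c\sqrt{\log n}}\big)>0$ for some $c>0$?
\end{question}

By Theorem~\ref{thm:BHS}(a), $K_{2p-1}$ has density zero at $o(\Q(p,n))$. For $K_{2p}$ the density is positive when $p=2$, by~\cite{BE76}, and when $p=3$, by Theorem~\ref{thm:main}. For larger $p$ our method would need an analogue of Lemma~\ref{lem:template} in which the red graph is a nearly optimal $K_p$-free Ramsey graph and the whole graph is $K_{p+1}$-free.

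\begin{question}
Is $\rti(K_{2p},o(\Q(p,n)))>0$ for every $p\ge4$?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{BBL} J. Balogh, D. Brada\v c and B. Lidick\'y, Weighted Tur\'an theorems with applications to Ramsey--Tur\'an type of problems, arXiv:2302.07859.

\bibitem{BCMM} J. Balogh, C. Chen, G. McCourt and C. Murley, Ramsey--Tur\'an problems with small independence numbers, arXiv:2207.10545.

\bibitem{BHS} J. Balogh, P. Hu and M. Simonovits, Phase transitions in Ramsey--Tur\'an theory, arXiv:1304.1036.

\bibitem{BE73} B. Bollob\'as and P. Erd\H os, On the structure of edge graphs, \emph{Bull. London Math. Soc.} 5 (1973), 317--321.

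\bibitem{BE76} B. Bollob\'as and P. Erd\H os, On a Ramsey--Tur\'an type problem, \emph{J. Combin. Theory Ser. B} 21 (1976), 166--168.

\bibitem{Br} D. Brada\v c, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{EHSSS} P. Erd\H os, A. Hajnal, M. Simonovits, V. T. S\'os and E. Szemer\'edi, Tur\'an--Ramsey theorems and $K_p$-independence numbers, \emph{Combin. Probab. Comput.} 3 (1994), 297--325.

\bibitem{EHSS} P. Erd\H os, A. Hajnal, V. T. S\'os and E. Szemer\'edi, More results on Ramsey--Tur\'an type problems, \emph{Combinatorica} 3 (1983), 69--81.

\bibitem{ES} P. Erd\H os and V. T. S\'os, Some remarks on Ramsey's and Tur\'an's theorem, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 395--404.

\bibitem{FLZ} J. Fox, P.-S. Loh and Y. Zhao, The critical window for the classical Ramsey--Tur\'an problem, \emph{Combinatorica} 35 (2015), 435--476.

\bibitem{HHKP} Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, preprint, 2025.

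\bibitem{Kim} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{KKL} J. Kim, Y. Kim and H. Liu, Two conjectures in Ramsey--Tur\'an theory, arXiv:1803.04721.

\bibitem{Kr} M. Krivelevich, Bounding Ramsey numbers through large deviation inequalities, \emph{Random Structures Algorithms} 7 (1995), 145--155.

\bibitem{Mat} J. Matou\v sek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{MV} S. Mattheus and J. Verstraete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.

\bibitem{Sud} B. Sudakov, A few remarks on Ramsey--Tur\'an-type problems, \emph{J. Combin. Theory Ser. B} 88 (2003), 99--106.

\bibitem{Sz} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978, 399--401.

\end{thebibliography}

\end{document}
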